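\documentclass[prl,amsmath,amssymb,onecolumn]{revtex4-1}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\lav}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}_0}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Interaction-impeded decoherence on arbitrary lattices: a proof of the algebraic regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that interacting lattice bosons at large filling lose their coherence algebraically under local dephasing. Over a parametrically long interval, the density fluctuations grow as $t^{1/2}$ and the time-averaged coherence decays as $t^{-1/2}$, with upper and lower bounds that agree up to constant factors. These laws were previously derived by adiabatic elimination, for a double well or with a factorized density matrix. Our bounds apply to the full master equation on every connected lattice of bounded coordination. They are uniform in the system size and do not require the interaction to exceed the tunneling. On regular lattices we also confine the logarithmically averaged decay amplitude, whose mean-field estimate is $0.478$, between $1/9$ and $1/2$. The proof compares the energy supplied by the environment with the entropy that it produces.
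\end{abstract}

\maketitle

How long a many-body system stays coherent in a noisy environment is a central question for quantum simulation and metrology. Bosons in optical lattices pose it in a particularly clean form, since light scattering acts on them as a weak measurement of the local density~\cite{Pichler}. Independent atoms then decohere exponentially. Interacting atoms decohere much more slowly, and a controlled description of this effect is difficult because it involves many sites, strong correlations and long times together.

Poletti, Bernier, Georges and Kollath discovered the slow regime in a double well~\cite{Poletti12}. For strong interactions and many atoms, they eliminated the off-diagonal elements of the density matrix and obtained an anomalous diffusion in Fock space, with coherence $\propto t^{-1/2}$ and density fluctuations $\propto t^{1/2}$. The extension to lattices~\cite{Poletti13} adds a product ansatz over the sites and solves the resulting equation approximately. It is the theory used to interpret the power laws observed in two~\cite{Bouganne} and one~\cite{Vatre} dimensions (see Ref.~\cite{Fazio} for a review). Related rigorous work includes exponential convergence estimates for Lindblad equations with degenerate dissipation~\cite{LiLu}, and constraints on the coherence and entropy of dephased stationary states~\cite{LiuXu}. To our knowledge the algebraic regime has not been proved, even for two sites.

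In this work we establish it from the master equation, with neither adiabatic elimination nor factorization. We find that (i) the double-well exponents are exact in every dimension and for every system size, (ii) they hold at any fixed ratio of interaction to tunneling once the filling is large, and (iii) the amplitude of the decay obeys numerical bounds common to all regular lattices.

The mechanism is thermodynamic. The environment heats the gas at a rate proportional to the coherence, and produces entropy at a rate at least proportional to its square. Since the energy limits the entropy, the coherence must decay. It cannot decay too fast, because tunneling creates phase correlations, and hence entropy, unless the distribution over Fock states is already broad. The comparison of a moment with an entropy is borrowed from Nash's treatment of classical diffusion~\cite{Nash}. The transfer of regularity from a noisy variable to its conjugate is the idea behind hypoellipticity and hypocoercivity~\cite{Hormander}. Our main technical step is an entropy bound of this type for lattice bosons, with constants independent of the volume.

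Consider $N=fL$ bosons on a connected graph with $L\ge2$ sites, each having at most $z$ neighbors. With $\hbar=1$, the state obeys
\begin{equation}
\partial_t\rho=-i[H,\rho]-\frac{\gamma}{2}\sum_l[n_l,[n_l,\rho]],\qquad
H=-J\sum_{\av{lm}}(b_l^\dagger b_m+{\rm h.c.})+\frac U2\sum_l n_l(n_l-1).
\label{eq:master}
\end{equation}
We assume $0<J,\gamma\le\mu U$, where $\mu$ is any fixed number. The initial $N$-particle state is arbitrary. Writing $y_l=n_l-f$ and $S=-{\rm tr}\,\rho\ln\rho$, we follow the coherence per atom, its time average, the density fluctuations and the entropy density,
\[
c=\frac1N\sum_{\av{lm}}\av{b_l^\dagger b_m+{\rm h.c.}},\qquad
\bar c(t)=\frac1t\int_0^tc\,dt',\qquad
\kappa=\frac1L\sum_l\av{y_l^2},\qquad s=\frac{S}{L-1}.
\]
The relevant scales are
\[
g=\frac{Jf}{U},\qquad \ell(t)=(g^2\gamma t)^{1/4},\qquad
\gamma t_0=1+\frac{[1+\kappa(0)]^2}{g^2},\qquad \gamma t^*=\frac{f^2U^2}{J^2}.
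\]
Thus $\ell(t^*)=f$, and for $L=2$ the time $t^*$ is that of Ref.~\cite{Poletti12} up to a numerical factor.

Our result is the following. \emph{There are positive constants $a$, $A$ and $f_0$, depending only on $z$ and $\mu$, such that for $f\ge f_0$ and}
\begin{equation}
t_0\ln^4\!f\le t\le t^*/\ln^4\!f
\label{eq:window}
\end{equation}
\emph{the solution of Eq.~(\ref{eq:master}) satisfies}
\begin{gather}
a\,\frac{Jf}{U}\sqrt{\gamma t}\le\kappa(t)\le A\,\frac{Jf}{U}\sqrt{\gamma t},\qquad |s(t)-\ln\ell(t)|\le A,
\label{eq:res1}\\
\frac{a}{\sqrt{\gamma t}}\le\bar c(t)\le\frac{A}{\sqrt{\gamma t}},\qquad
\frac2t\int_{t/2}^tc^2\,dt'\le\frac{A}{\gamma t}.
\label{eq:res2}
\end{gather}
\emph{Suppose moreover that every site has exactly $z$ neighbors. Set $\eta(t)=\frac12\bar c(t)\sqrt{\gamma t/z}$, and let $\lav{\cdot}$ be the average with respect to $\ln t$ over an interval $[t_a,t_b]$ inside (\ref{eq:window}), with $D=\ln(t_b/t_a)\ge1$. Then}
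\begin{equation}
\frac19-\frac AD\le\lav{\eta}\le\frac12\sqrt{1-\frac1L}+\frac AD .
\label{eq:res3}
\end{equation}

A pure power law $c=\eta\sqrt{z/\gamma t}$ corresponds to constant $\eta$. The double-well prediction $\eta\approx0.239$~\cite{Poletti12} and the mean-field prediction $\eta\approx0.478$~\cite{Bouganne} both satisfy Eq.~(\ref{eq:res3}), the latter within five percent of the upper bound. If the gas starts in its ground state, comparison with the most uniform Fock state gives $\kappa(0)\le1/4+2zg$. The ratio $t^*/t_0$ is then at least of order $f^2$, so that $D$ can grow as $\ln f$.

We begin the proof with the balance of energy and entropy. From now on $A$ may change from line to line, and $X\lesssim Y$ or $X=O(Y)$ means $|X|\le AY$. The dissipator conserves every function of the $n_l$ and damps $b_l^\dagger b_m$ at rate $\gamma$. Hence $\partial_t\av H=\gamma JNc$, which integrates to
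\begin{equation}
\kappa(t_2)-\kappa(t_1)=2g\Big[c(t_2)-c(t_1)+\gamma\int_{t_1}^{t_2}c\,dt\Big],\qquad |c|\le z.
\label{eq:energy}
\end{equation}
Let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the trace and Hilbert-Schmidt norms, and define
\[
\psi=\sqrt\rho,\qquad \eps_l=\|[n_l,\psi]\|_2,\qquad P=\frac1L\sum_l\eps_l^2 .
\]
Here $\eps_l^2/2$ is the Wigner-Yanase skew information~\cite{WY}. In the eigenbasis of $\rho$, with eigenvalues $\rho_\alpha$, one has $\partial_tS=\frac\gamma2\sum_{l,\alpha,\alpha'}|(n_l)_{\alpha\alpha'}|^2(\rho_\alpha-\rho_{\alpha'})\ln(\rho_\alpha/\rho_{\alpha'})$. The inequality $(x-x')\ln(x/x')\ge4(\sqrt x-\sqrt{x'})^2$ gives the standard estimate~\cite{KT}
\begin{equation}
2\gamma\int_{t_1}^{t_2}P\,dt\le(1-1/L)\,[s(t_2)-s(t_1)],
\label{eq:production}
\end{equation}
which extends to singular $\rho$ by continuity. Next, $S$ is at most the Shannon entropy $S[p]$ of the Fock distribution $p(n)=\rho_{nn}$. An integer variable of variance $V$ has entropy at most $\frac12\ln[2\pi e(V+1/12)]$~\cite{Cover}. Since $L-1$ occupations determine the last one,
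\begin{equation}
0\le s\le\tfrac12\ln[2\pi e(2\kappa+1/12)].
\label{eq:maxent}
\end{equation}

The numbers $\eps_l$ control all phase-sensitive observables. From $[n_l,\rho]=\psi[n_l,\psi]+[n_l,\psi]\psi$ we obtain a trace-norm bound and an uncertainty relation (compare Ref.~\cite{WY}),
\begin{equation}
\|[n_l,\rho]\|_1\le2\eps_l,\qquad |\av{[n_l,B]}|\le\eps_l\,(\|B\psi\|_2+\|\psi B\|_2).
\label{eq:uncertainty}
\end{equation}
To use them, embed the Fock states in the space spanned by all $|n\rangle$ with $n\in\mathbb Z^L$, and introduce the commuting unitary shifts $T^k|n\rangle=|n+k\rangle$. With unit vectors $e_l$ and $d=e_l-e_m$, a hop is $B_d=b_l^\dagger b_m=T^d\beta_d$. Its amplitude $\beta_d=\sqrt{(n_l+1)n_m}$, in which negative factors are replaced by zero, obeys $|\beta_d-f|\le1+|y_l|+|y_m|$.

Given a site $i$, let $\Lambda$ consist of $i$ and its neighbors $j$, and put $d_j=e_i-e_j$. We abbreviate
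\[
\eps=\sum_l\eps_l,\qquad v=\sum_l\av{y_l^2}^{1/2},\qquad \nu=1+\sum_l|y_l|/f,
\]
where these sums run over the sites within distance two of $i$. The averages of $\eps^2$ and $v^2$ over $i$ are $O(P)$ and $O(\kappa)$. If $k\ne0$ is supported on these sites, then $[n_l,T^kh(n)]=k_lT^kh(n)$ implies
\begin{equation}
|\av{T^kh}|\le2\eps\sup|h|.
\label{eq:charged}
\end{equation}
Now take $F=\sum_jT^{d_j}h_j$ with real functions $|h_j|\le h_0$. We apply Eq.~(\ref{eq:uncertainty}) to $[n_i,F-F^\dagger]=F+F^\dagger$, and bound the off-diagonal terms of $(F-F^\dagger)^2$ by Eq.~(\ref{eq:charged}). This gives
\begin{equation}
|{\rm Re}\av F|\le\eps_i\Big[\sum_j\av{h_j(n)^2+h_j(n-d_j)^2}+Ah_0^2\eps\Big]^{1/2}.
\label{eq:star}
\end{equation}
For the coherence we take $h_j=f$, treat the remainder $T^{d_j}(\beta_{d_j}-f)$ with Eq.~(\ref{eq:uncertainty}), and average over $i$:
\begin{equation}
|c|\le\sqrt P\,\Big[(2z+A\sqrt P)^{1/2}+A(1+\sqrt\kappa)/f\Big].
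\label{eq:cP}
\end{equation}
Together with $|c|\le z$, this shows that $|c|\lesssim\sqrt P$ whenever $\kappa\le f^2$.

The remaining ingredient is a lower bound on the entropy. \emph{Let $\gamma t\ge4$, $K\ge1$ and $q>0$. Suppose that $\kappa\le K$ on $[t/2,t]$, that the mean of $P$ over this interval is at most $q$, and that $r_*=g/\sqrt{Kq}\le\min(\sqrt K,f)$. Then}
\begin{equation}
s(t)\ge\ln r_*-A\big[1+(q^{1/4}+\sqrt K/f)\ln f\big].
\label{eq:key}
\end{equation}
In words, a state that produces little entropy already has a large entropy. We first deduce Eqs.~(\ref{eq:res1}) and (\ref{eq:res2}) from this inequality, and then prove it.

For $t_0\le t\le t^*/\ln^4\!f$ we have $\max[g,1+\kappa(0)]\le\ell^2\le f^2/\ln^2\!f$. As long as $\kappa\le f^2$, Eq.~(\ref{eq:maxent}) gives $s\lesssim\ln f$. Equations~(\ref{eq:energy}) and (\ref{eq:production}), with $|c|\lesssim\sqrt P$, then bound $\kappa$ on $[0,t]$ by $A\ell^2\sqrt{\ln f}$. For large $f$ this is below $f^2$, so by continuity the condition $\kappa\le f^2$ never fails in this range. For $t\ge4t_0$ define
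\[
K=\ell^2+\max_{[0,t]}\kappa,\qquad u=K/\ell^2,\qquad \Delta=s(t)-s(t/2),\qquad M=u+\Delta,\qquad \lambda=(\gamma t)^{-1/4}\ln f.
\]
We have just shown that $1\le M\lesssim\ln f$, and we now remove the logarithm. By Eq.~(\ref{eq:production}) we may choose $q=(1+\Delta)/\gamma t$, for which $r_*=\ell/\sqrt{u(1+\Delta)}\le\ell$. Equations~(\ref{eq:key}) and (\ref{eq:maxent}) become
\begin{equation}
-A(\sqrt M+\lambda M^{1/4})\le s-\ln\ell\le A\sqrt M.
\label{eq:sandwich}
\end{equation}
Let $t\ge8t_0$, and mark values at time $t/2$ with a prime. Subtracting Eq.~(\ref{eq:sandwich}) at the two times gives $\Delta\lesssim\sqrt M+\sqrt{M'}+\lambda M'^{1/4}$. Equation~(\ref{eq:energy}) gives $K\le K'+A\ell^2\sqrt{1+\Delta}$, and so $u\le u'/\sqrt2+A\sqrt M$. Adding the two bounds and using Young's inequality, we find
\begin{equation}
M(t)\le\tfrac34M(t/2)+A[1+\lambda(t)^{4/3}].
\end{equation}
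For $t$ in the window~(\ref{eq:window}), iterate this $k$ times, until $2^{-k}t\in[4t_0,8t_0)$. Since $2^k\ge\frac18\ln^4\!f$ and $\lambda(2^{-j}t)\le2^{j/4}$,
\[
M(t)\lesssim(3/4)^k\ln f+\sum_{j\ge0}(3/4)^j\,2^{j/3}\lesssim1,
\]
where we used $3/4<2^{-1/3}$. This proves the upper bound on $\kappa$ and, through Eq.~(\ref{eq:production}), the bound on $c^2$. Equation~(\ref{eq:sandwich}) gives $s=\ln\ell+O(1)$, and Eq.~(\ref{eq:maxent}) then gives the lower bound on $\kappa$, because $\ell\ge\ln f$ is large. Finally, $\kappa(0)$ and $g$ are at most $\ell^2/\ln^2\!f$ in the window, so Eq.~(\ref{eq:energy}) reads
\begin{equation}
2\bar c\,\sqrt{\gamma t}=\kappa/\ell^2+O(\ln^{-2}\!f).
\label{eq:link}
\end{equation}
The bounds on $\bar c$ follow.

We now prove Eq.~(\ref{eq:key}). Put $a_0=1/(4z+8)$. We may assume $r_*\ge1$, $q\le1$ and $\sqrt K\le a_0f$, since otherwise the right-hand side is negative for large $A$. Fix a site $i$, let $\cU_jX=T^{d_j}XT^{-d_j}$, and define for integer $r\ge1$
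\[
\Phi_r=\prod_j\Big(\frac1r\sum_{k=0}^{r-1}\cU_j^k\Big),\qquad
Q_i(r)=r\sum_j\|(\cU_j-1)\Phi_r^2\,p\|_1,
\]
with $p$ regarded as a diagonal matrix. The map $\Phi_r$ moves a random number of atoms across each bond at $i$, and $Q_i(r)$ measures the roughness of $p$ on the scale $r$. The sum in $(\cU_j-1)\Phi_r$ telescopes, so this map has norm at most $2/r$ and $Q_i\le2z$. An overline will denote the average over $i$ and over times in $[3t/4,t]$. We claim that, for $r\le R\le a_0f$,
\begin{equation}
\overline{Q(r)}\lesssim q^{1/4}+\Big(\frac{rR\sqrt q}{g}\Big)^{1/2}+\frac rR+\frac{K}{R^2}+\frac{\sqrt K}{f}.
\label{eq:rough}
\end{equation}

To derive this, split the generator of Eq.~(\ref{eq:master}) as $\cL+\cJ$, where $\cJ X=iJ\sum_{d=\pm d_j}[B_d,X]$ is the tunneling to and from $i$. The remainder $\cL$ is of Lindblad form, so its evolution contracts the trace norm. With $Z=(-1)^{n_i}$, let $X_\pm=(X\pm ZXZ)/2$. Only $\cJ$ changes the parity of $n_i$, and therefore
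\[
\partial_t\rho_\pm=\cL\rho_\pm+\cJ\rho_\mp .
\]
Comparing matrix elements in the Fock basis shows that $\|\psi_-\|_2\le\eps_i$ and $\|[\nu,\psi_-]\|_2\le\eps$. Moreover $\rho_-=\psi_+\psi_-+\psi_-\psi_+$, so that $\nu\rho_-=\nu\psi_+\psi_-+\psi_-\nu\psi_++[\nu,\psi_-]\psi_+$. As $\|\nu\psi\|_2\le1+v/f$, we get
\begin{equation}
\|\rho_-\|_1\le2\eps,\qquad \|\nu\rho_-\|_1\lesssim\eps(1+v/f),\qquad \|\nu\rho_+\|_1\le1+v/f.
\label{eq:odd}
\end{equation}

We restrict the occupations near $i$ with $\cW X=wXw$, where $w=\prod_{l\in\Lambda}\chi(|y_l|/R)$. The function $\chi$ equals $1$ on $[0,1]$, vanishes beyond $2$ and is linear in between. By the choice of $a_0$, all shifts applied after $\cW$ keep the occupations in $\Lambda$ within $[f/2,3f/2]$, so they never leave the physical space. Let $\cT X=iJf\sum_{d=\pm d_j}[T^d,X]$ be the tunneling with constant amplitude. It commutes with $\Phi\equiv\Phi_r$. The identities $[T^{d_j},X]=(\cU_jX-X)T^{d_j}$ and $[T^{-d_j},X]=T^{-d_j}(X-\cU_jX)$ show that $\cT\Phi$ has norm at most $4zJf/r$. The operators $Y_1=\Phi^2\cW\rho_-$ and $Y_2=\cT\Phi^2\cW\rho_+$ obey exactly
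\begin{equation}
\partial_tY_1=\cL Y_1+Y_2+E_1,\qquad \partial_tY_2=\cL Y_2+E_2,
\label{eq:pair}
\end{equation}
where, with $\cE=\Phi(\cW\cJ-\cT\cW)$,
\[
E_1=[\Phi^2\cW,\cL]\rho_-+\Phi\cE\rho_+,\qquad
E_2=[\cT\Phi^2\cW,\cL]\rho_++\cT\Phi(\cT\Phi\cW+\cE)\rho_- .
\]

Consider first the terms containing $\cE$. Since $\cE\rho_\pm=(\cE\rho)_\mp$, it suffices to bound $\cE\rho$. For a single hop $B=T^d\beta$, put $X=w\rho w$ and $\tilde\beta(n)=\beta(n-d)$. Then
\[
w[B,\rho]w-f[T^d,X]=[w,B]\rho w+w\rho[w,B]+[T^d,(\beta-f)X]+\big([\beta,X]+X(\beta-\tilde\beta)\big)T^d .
\]
The first two terms are $O(f/R)$ in trace norm. After applying $\Phi$, the third is at most $(2/r)\|(\beta-f)\psi\|_2\lesssim(1+v)/r$. On the support of $w$ we have $|\beta-\tilde\beta|\lesssim1$, and $\beta$ agrees there with a function $\beta'$ of the same two occupations whose global Lipschitz constant is $O(1)$. Thus $\|[\beta,X]\|_1\le2\|[\beta',\psi]\|_2\lesssim\eps$, and altogether
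\begin{equation}
\|\cE\rho_\pm\|_1\lesssim J(f/R+v/r+\eps).
\label{eq:errA}
\end{equation}

Consider next the commutators with $\cL$. Both $\Phi^2\cW$ and $\cT\Phi^2\cW$ are linear combinations of maps $\cV X=T^kwXwT^{-k'}$, with $k,k'$ supported in $\Lambda$ and of size $O(r)$. For the former, $k=k'$ and the absolute values of the coefficients sum to one. For the latter, $k-k'=\pm d_j$ and they sum to at most $4zJf/r$. For Hermitian $X$ we have
\begin{equation}
\|[\cV,\cL]X\|_1\lesssim Ur\sum_{l\in\Lambda}\|[n_l,X]\|_1+|k-k'|(U+\gamma)R\,\|X\|_1+J(f/R+r)\|\nu X\|_1 .
\label{eq:errB}
\end{equation}
Indeed, interaction and dephasing multiply $X_{nn'}$ by $-\frac{iU}2(|y|^2-|y'|^2)-\frac\gamma2|n-n'|^2$. Shifting $(n,n')$ by $(k,k')$ changes this factor by
\[
-iUk\cdot(n-n')-(k-k')\cdot\Big[iU\Big(y'+\frac{k+k'}2\Big)+\gamma\Big(y-y'+\frac{k-k'}2\Big)\Big],
\]
which gives the first two terms. A hop $B=T^d\beta$ in $\cL$ commutes with $\cV$ unless it touches $\Lambda$. If it does, it contributes $iJ\{[T^kw,B]XwT^{-k'}+T^kwX[wT^{-k'},B]\}$, where
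\[
[T^kw,B]=T^{k+d}\big\{[w(n+d)-w(n)]\beta(n)+w(n)[\beta(n)-\beta(n+k)]\big\}.
\]
A square root in $\beta$ belonging to a site of $\Lambda$ is $O(\sqrt f)$ here, and changes by $O(r/\sqrt f)$ under the shift. One belonging to an outside site is $O(\nu\sqrt f)$ and does not change. The braces are therefore $O((f/R+r)\nu)$. The other commutator is treated by taking the adjoint, which completes the proof of Eq.~(\ref{eq:errB}).

Set $\Omega=(U+\gamma)R+Jf/r$. We combine Eqs.~(\ref{eq:uncertainty}), (\ref{eq:odd}), (\ref{eq:errA}) and (\ref{eq:errB}), and average using the Cauchy-Schwarz inequality, $J\lesssim U$, $q\le1$ and $K\le f^2$:
\begin{equation}
\overline{\|Y_1\|_1}\lesssim\sqrt q,\qquad
\overline{\|E_1\|_1}\lesssim Ur\sqrt q+\frac{Jf}{R}+\frac{J\sqrt K}{r},\qquad
\overline{\|E_2\|_1}\lesssim\frac{Jf}{r}\,\Omega .
\end{equation}
These bounds also hold if the averaging interval is moved back by up to $t/4$. For $0<\delta\le t/4$, differentiating $e^{\tau\cL}[Y_1(t'-\tau)-(\delta-\tau)Y_2(t'-\tau)]$ with respect to $\tau$ and using Eq.~(\ref{eq:pair}) yields
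\[
\delta\,Y_2(t')=Y_1(t')-e^{\delta\cL}Y_1(t'-\delta)+\int_0^\delta e^{\tau\cL}\big[(\delta-\tau)E_2(t'-\tau)-E_1(t'-\tau)\big]d\tau .
\]
The rest of the lattice enters only through the contraction $e^{\tau\cL}$, which is why no constant depends on $L$. Define $\theta$ by $\theta^2=r\Omega\sqrt q/(Jf)$, so that $r^2\sqrt q/g\le\theta^2\lesssim\sqrt q\,(1+rR/g)$. If $\theta>1$, Eq.~(\ref{eq:rough}) follows from $Q_i\le2z$. Otherwise we choose $\delta=\theta/\Omega\le1/\gamma\le t/4$ and obtain
\begin{equation}
\frac{r}{Jf}\,\overline{\|Y_2\|_1}\lesssim\theta+\frac rR+\frac{\sqrt K}{f}.
\label{eq:Y2}
\end{equation}

It remains to read off the roughness from $Y_2$. Let $\rho_\Lambda$ be the average of $\rho$ over all phase rotations of the sites in $\Lambda$. Equation~(\ref{eq:uncertainty}) gives $\|\rho_+-\rho_\Lambda\|_1\le\|\rho-\rho_\Lambda\|_1\lesssim\eps$. Replacing $\rho_+$ by $\rho_\Lambda$ thus changes the left side of Eq.~(\ref{eq:Y2}) by $O(\sqrt q)$. The operator $X=\Phi^2\cW\rho_\Lambda$ commutes with every $n_l$ in $\Lambda$, so
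\[
(\cT X)_{n+d_j,n}=iJf\,(X_{nn}-X_{n+d_j,n+d_j}).
\]
The moduli of these elements sum to $Jf\|(\cU_j-1)\Phi^2(w^2p)\|_1$, and this sum is at most $\|\cT X\|_1$. By Chebyshev's inequality $\|p-w^2p\|_1\le v^2/R^2$, so removing $w^2$ adds $O(K/R^2)$ to $\overline{Q(r)}$. This proves Eq.~(\ref{eq:rough}).

We now convert smoothness into entropy. For $r\le r_*$, the choice $R=\min[\sqrt K(r_*/r)^{1/5},a_0f]$ gives $\overline{Q(r)}\lesssim(r/r_*)^{2/5}+q^{1/4}+\sqrt K/f$. Let $r_1$ be the largest power of two not exceeding $r_*$, and let $\Sigma_i$ be the sum of $Q_i(r)$ over the powers of two below $r_1$. Then
\begin{equation}
\overline\Sigma\lesssim1+(q^{1/4}+\sqrt K/f)\ln f .
\label{eq:Sigma}
\end{equation}
Any two distributions satisfy $S[\frac12(p_1+p_2)]-\frac12(S[p_1]+S[p_2])\le\frac{\ln2}2\|p_1-p_2\|_1$~\cite{Lin}. We apply this to each factor $(1+\cU_j^r)/2$ in $\Phi_{2r}^2=\Phi_r^2\prod_j[(1+\cU_j^r)/2]^2$. Since $\|(\cU_j^r-1)X\|_1\le r\|(\cU_j-1)X\|_1$, the result is $S[\Phi_{2r}^2p]-S[\Phi_r^2p]\le Q_i(r)$. Hence $S[\Phi_{r_1}^2p]-S[p]\le\Sigma_i$.

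Let $S_{ij}$ be the entropy of $n$ conditioned on the line $n+\mathbb Zd_j$. Averaging over $r_1$ shifts along $d_j$ preserves the weight of each line and makes this conditional entropy at least $\ln r_1$. The other averages in $\Phi_{r_1}^2$ cannot lower the total entropy. It follows that $S_{ij}\ge\ln r_1-\Sigma_i$.

Choose a rooted spanning tree of the lattice. The net numbers of atoms moved across its $L-1$ bonds, starting from a fixed configuration, form a system of coordinates for $n$. For a bond of the tree, $S_{ij}$ is the entropy of one coordinate given all the others. The chain rule therefore gives $S[p]\ge\sum_{\rm tree}S_{ij}$. Taking $i$ to be the end of each bond farther from the root, we find
\begin{equation}
S[p]\ge(L-1)\ln r_1-\sum_i\Sigma_i .
\label{eq:tree}
\end{equation}

Finally we pass from $S[p]$ to $S$. Their difference is the Holevo information of the states $e^{i\varphi\cdot n}\rho e^{-i\varphi\cdot n}$ with uniformly random phases $\varphi_l$. These states are partial traces of the pure states $e^{i\varphi\cdot n}\psi e^{-i\varphi\cdot n}$ of the doubled Hilbert space, and a partial trace cannot increase the Holevo information~\cite{Lindblad}. For the pure states it equals the entropy of $n-n'$ under the weights $|\psi_{nn'}|^2$. The components of $n-n'$ have second moments $\eps_l^2$, so
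\begin{equation}
S[p]-S\le\tfrac L2\ln[2\pi e(P+1/12)]\lesssim L(1+P).
\label{eq:holevo}
\end{equation}
Average Eqs.~(\ref{eq:tree}) and (\ref{eq:holevo}) over $[3t/4,t]$, use Eq.~(\ref{eq:Sigma}), and recall that $s$ never decreases. This proves Eq.~(\ref{eq:key}), and with it Eqs.~(\ref{eq:res1}) and (\ref{eq:res2}).

We turn to the amplitude on a regular lattice. In the window~(\ref{eq:window}), each of $1/\ell$, $\ell/f$ and $(\gamma t)^{-1/2}$ is at most $1/\ln f$, and $D\le\ln(t^*/t_0)\le4\ln f$. All three are therefore $O(1/D)$. Since $s=\ln\ell+O(1)$, Eq.~(\ref{eq:production}) gives
\begin{equation}
\lav{\gamma tP}\le\tfrac18(1-1/L)+A/D,\qquad \lav{\sqrt P}\lesssim1/D .
\label{eq:budget}
\end{equation}
An integration by parts shows that $\lav\eta=\lav{c\sqrt{\gamma t/z}}+O(1/D)$. Inserting Eq.~(\ref{eq:cP}) and applying the Cauchy-Schwarz inequality proves the upper bound in Eq.~(\ref{eq:res3}).

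For the lower bound, let $\zeta=\lav{\kappa/\ell^2}$. It lies between $a$ and $A$, and equals $4\sqrt z\lav\eta+O(1/D)$ by Eq.~(\ref{eq:link}). For a bond with imbalance $x=n_i-n_j$ we use the observable
\[
O_j=T^{d_j}h,\qquad h=w\,G(x+1),\qquad G(x)=\frac{2\xi}{1+\xi^2},\qquad \xi=\frac{x}{6\sqrt\zeta\,\ell(t)},
\]
where $w$ is now the cutoff with $R=a_0f$. Its equation of motion is
\begin{equation}
\partial_t\av{O_j}=\av{\partial_tO_j}-\gamma\av{O_j}+iU\av{O_j(x+1)}-iJ\sum_d\av{[B_d,O_j]}.
\label{eq:virial}
\end{equation}
Only hops touching $\Lambda$ contribute. As $|h|\le1$ and $h$ has Lipschitz constant $O(1/\ell)$,
\begin{align*}
[B_d,O_j]&=T^{d+d_j}\big[\beta_d(n+d_j)h(n)-\beta_d(n)h(n+d)\big]\\
&=T^{d+d_j}\Big\{fw\,[G(x+1)-G(x+1+d\cdot d_j)]+O\Big(1+\sum_l|y_l|/\ell\Big)\Big\},
\end{align*}
with $l$ within distance two of $i$. Multiply Eq.~(\ref{eq:virial}) by $\ell/(Jf)$, and average over $i$ and $\ln t$; we keep the symbol $\lav\cdot$ for this joint average. The remainder above contributes $O(\ell/f)$. By Eq.~(\ref{eq:charged}), the terms with $d\ne-d_j$ contribute $O(\sqrt P)$ and the damping term contributes $O(\sqrt{\gamma tP}/\ell)$. The two time derivatives, one of them after integration by parts, are bounded by a constant times the maximum of $\ell/(Jft)\lesssim1/\ell$. The term $d=-d_j$ gives $2\ell\av{G'(x)}+O(1/\ell+\kappa/f^2)$. All these errors average to $O(1/D)$. With $F=\sum_jO_j(x+1)$ we conclude that
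\[
\lav{(\ell/g)\,{\rm Re}\av F}=2\lav{\ell\textstyle\sum_j\av{G'(x)}}+O(1/D)\ge\dfrac{4z}{9\sqrt\zeta}-\dfrac AD .
\]
The last step uses $\ell G'\ge(1-3\xi^2)/(3\sqrt\zeta)$ and the fact that the bond average of $\av{x^2}$ is at most $4\kappa$. On the other hand $|xG(x)|\lesssim\ell$ and $|G|\le1$, so Eqs.~(\ref{eq:star}) and (\ref{eq:budget}) bound the same quantity from above by
\[
\lav{\gamma tP}^{1/2}\,\lav{(8z\kappa+2z)/\ell^2+A\sqrt P}^{1/2}\le\sqrt{z\zeta}+A/D .
\]
Hence $\zeta\ge4\sqrt z/9-A/D$, which is the lower bound in Eq.~(\ref{eq:res3}).

In summary, the algebraic regime is a property of the full dissipative Bose-Hubbard dynamics at large filling. Correlations between sites change neither its exponents nor its dependence on $J$, $U$, $\gamma$ and $f$, even in one dimension and in the thermodynamic limit. Each site explores a number of occupations of order $\ell\propto t^{1/4}$. We have not proved that $\eta(t)$ tends to a constant or determined the shape of the Fock distribution, and our lower bound on the coherence concerns its time average. The logarithmic margins in Eq.~(\ref{eq:window}) may be artifacts of the method, and the final relaxation beyond $t^*$ lies outside its scope.

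Existing experiments~\cite{Bouganne,Vatre} have only a few atoms per site, and since we have not evaluated $f_0$ our bounds do not apply to them directly. Arrays of small condensates in a noisy potential would be closer to the regime treated here, provided that one mode per well remains adequate and losses are negligible. In such a system $\bar c$ could be obtained from interference patterns and $\kappa$ from atom counting. By Eq.~(\ref{eq:link}), these would be two independent measurements of the amplitude bounded in Eq.~(\ref{eq:res3}).

\end{document}
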